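# Optimal second terms in upper and lower bounds for sums of clamped plate eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng and Wei proved upper and lower bounds for the mean of the first $k$ eigenvalues of the clamped plate. We improve both, for every polyharmonic order, including the Laplacian. In the upper bound we obtain the best possible second term on all Lipschitz domains and on a larger class of sets of finite perimeter. In the lower bound we raise the relative correction from order $k^{-2/n}$ to the optimal order $k^{-1/n}$, with an explicit constant, for every $k$ and every open set of finite measure. Finally, we show that sets minimizing the mean among all open sets of given volume converge in measure to a ball as $k\to\infty$.

## 1. Introduction

Let $n\ge2$ and $m\ge1$ be integers, and let $\Omega\subset\mathbb R^n$ be open with $0<|\Omega|<\infty$. Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $(-\Delta)^m$ with form domain $H_0^m(\Omega)$. The clamped plate is the case $m=2$. With $\omega_n$ the volume of the unit ball, put

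$$
M_k(\Omega)=\frac1k\sum_{j=1}^k\lambda_j,\qquad r_k=2\pi\Big(\frac{k}{\omega_n|\Omega|}\Big)^{1/n},\qquad W_k=\frac n{n+2m}\,r_k^{2m}.
$$

We write $\operatorname{Per}$ for the De Giorgi perimeter, and $\Omega^{(t)}=\{x\in\Omega:\operatorname{dist}(x,\Omega^c)<t\}$. Weyl's law says that $M_k\sim W_k$. The Berezin–Li–Yau and Levine–Protter inequalities [LY, LP] say that $M_k\ge W_k$.

### Previous results

**Upper bounds.** For $m=2$ and smooth bounded $\Omega$, the main theorem of Cheng and Wei [CW, Theorem 1.1] states that, for a suitable $r_0$ and all $k\ge|\Omega|r_0^n$,

$$
\frac{M_k}{W_k}\le\frac{1+\frac{4(n+4)(n^2+2n+6)}{n+2}\,v}{(1-v)^{(n+4)/n}},\qquad v=\frac{|\Omega^{(1/r_0)}|}{|\Omega|}.\tag{1}
$$

Buoso, Provenzano and Stubbe [BPS] proved explicit bounds whose second term has the correct order, but not the optimal coefficient. For the plate, the exact second term is known on piecewise $C^\infty$ domains satisfying conditions on the billiard flow [SV], [BPS, Theorem B]. For $m=1$, Frank and Larson obtained it on Lipschitz domains [FL1, FL2].

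**Lower bounds.** Using the method of Melas [Me], Cheng and Wei [CW, Theorem 1.2] proved for $m=2$ that

$$
\frac{M_k}{W_k}\ge1+\frac y{12n}+\frac{(n+2)^2y^2}{1152\,n^2(n+4)},\qquad y=\frac{|\Omega|}{I(\Omega)r_k^2},\tag{2}
$$

where $I(\Omega)$ is the moment of inertia. This was refined in [YY, JX] and most recently by Ji and Luo [JL]. The relative gain in these bounds is of order $k^{-2/n}$.

For $m=1$, gains depending only on the volume were found by Frank, Larson and Pfeiffer [FLP] (exponentially small) and by Wang and Xie [WX] (of order $k^{-2/n}$, on bounded sets). Gains of order $k^{-1/n}$, or nearly so, have required geometric hypotheses [KVW, FL3].

**Optimal shapes.** For $m=1$, optimizers among convex sets, or among disjoint unions of convex sets, converge to a ball [La, FL1, FL4]. The question for general open sets is stated as open in [FL4].

### New results

Let $\Theta_\Omega(t)=\int_{\Omega^c}e^{t\Delta}1_\Omega\,dx$, where $e^{t\Delta}$ is the heat semigroup of $\mathbb R^n$.

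**Theorem 1 (lower bound of optimal order).** *For every open set $\Omega$ of finite positive measure and every $k\ge1$,*

$$
\frac{M_k(\Omega)}{W_k}\ \ge\ 1+\frac{2m}{n|\Omega|}\int_0^1\Theta_\Omega\Big(\frac{n\,s(1-s)}{2r_k^2}\Big)ds\ \ge\ 1+\frac m{3n}\,k^{-1/n}.
$$

The ball minimizes $I$ at given volume, so $y\le\frac12k^{-2/n}$, and the gain in (2) is at most $k^{-2/n}/(23n)$. For the plate, the gain in Theorem 1 is therefore more than $15k^{1/n}$ times the gain in (2), for all $n$, $k$ and $\Omega$. The next theorem shows that the exponent $1/n$ is optimal.

**Theorem 2 (optimal second term).** *There is a constant $\kappa_{n,m}>0$ with the following properties.*

*(a) For every open set of finite positive measure, even if its perimeter is infinite,*

$$
\liminf_{k\to\infty}\frac{M_k(\Omega)-W_k}{r_k^{2m-1}}\ge\kappa_{n,m}\frac{\operatorname{Per}(\Omega)}{|\Omega|}.
$$

*(b) Suppose in addition that*

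$$
\lim_{t\downarrow0}|\Omega^{(t)}|/t=\operatorname{Per}(\Omega)<\infty.\tag{M}
$$

*Then the matching upper bound holds, so that*

$$
M_k(\Omega)=W_k+\big(\kappa_{n,m}+o(1)\big)\frac{\operatorname{Per}(\Omega)}{|\Omega|}\,r_k^{2m-1}.
$$

*For $m=1,2$ the constant is*

$$
\kappa_{n,m}=\frac{\pi m\,\omega_{n-1}}{(n+2m-1)\,\omega_n}\,d_m,\qquad d_1=1,\qquad d_2=1+\frac{\Gamma(\frac{n+1}4)}{\sqrt\pi\,\Gamma(\frac{n+3}4)}.
$$

Every bounded Lipschitz domain satisfies (M) [ACV], but (M) does not require the boundary to be locally a graph. For a planar plate, (1) with the most favourable choice $r_0=\sqrt{k/|\Omega|}$ gives

$$
M_k/W_k\le1+(87+o(1))\operatorname{Per}(\Omega)/\sqrt{k|\Omega|}.
$$

Theorem 2 replaces $87$ by the optimal value $1.193\ldots$.

**Theorem 3 (the best universal bound and its optimizers).** *Let $B$ be a ball of volume one, and let $M_k^*=\inf\{M_k(\Omega):\Omega\text{ open},\ |\Omega|=1\}$. There is $\kappa^*_{n,m}\in(0,\kappa_{n,m}]$ such that*

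$$
M_k^*=W_k+\big(\kappa^*_{n,m}+o(1)\big)\operatorname{Per}(B)\,r_k^{2m-1}.
$$

*If $\Omega_k$ are open, $|\Omega_k|=1$ and $M_k(\Omega_k)\le M_k^*+o(r_k^{2m-1})$, then*

$$
\inf_{y\in\mathbb R^n}|\Omega_k\triangle(B+y)|\to0.
$$

*The same convergence holds as $R\to\infty$ for sets that maximize $\sum_j(R^{2m}-\lambda_j)_+$ among open sets of volume one, up to an error $o(R^{n+2m-1})$.*

For $m=1$, this answers the question in [FL4] for Dirichlet Riesz means of order one, in the sense of convergence in measure. We do not decide whether $\kappa^*_{n,m}=\kappa_{n,m}$, and we give no rates for the $o(1)$ terms.

**Methods.** We start from the exact remainder in Berezin's inequality, which is also exploited in [FLP]. The main new estimate, Proposition 4, bounds this remainder from below by a nonlocal perimeter. We then use Kröger's trial functions [K], IMS localization with a continuous partition of unity (compare [FG, FL1]), the blow-up method of Fonseca and Müller [FM], De Giorgi's slicing argument, and concentration-compactness in the sense of Lions.

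**Conventions.** Functions are extended by zero, $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. Constants $c,C>0$ depend only on $n$ and $m$. Sets converge *locally* if their indicator functions converge in $L^1_{\rm loc}$. By scaling, we assume from now on that $|\Omega|=1$.

## 2. The Berezin deficit and the proof of Theorem 1

Put

$$
a(\xi)=(1-|\xi|^{2m})_+,\qquad b(\xi)=(|\xi|^{2m}-1)_+,\qquad A=(2\pi)^{-n}\int a=\frac{\omega_n}{(2\pi)^n}\frac{2m}{n+2m}.
$$

For an open set $U$ of finite measure define

$$
D(U)=A|U|-\sum_j(1-\lambda_j(U))_+,\qquad\mathcal D_R(\Omega)=R^{1-n}D(R\Omega).
$$

Thus

$$
\sum_j(R^{2m}-\lambda_j(\Omega))_+=AR^{n+2m}-R^{n+2m-1}\mathcal D_R(\Omega).\tag{3}
$$

If $Z$ is a standard Gaussian vector in $\mathbb R^n$, then

$$
\Theta_U(t)=(2\pi)^{-n}\int(1-e^{-t|\zeta|^2})|\hat1_U(\zeta)|^2d\zeta=\mathbb E\,\big|U\setminus(U+\sqrt{2t}\,Z)\big|.\tag{4}
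$$

**Proposition 4.** *For every open set $U$ of finite measure,*

$$
D(U)\ge A\int_0^1\Theta_U\big(\tfrac n2s(1-s)\big)\,ds.
$$

*Proof.* Let $\mathsf P$ be the orthogonal projection in $L^2(U)$ onto the eigenfunctions $u_j$ with $\lambda_j<1$. Let $\mathsf Q=1-\mathsf P$ and $e_\xi=1_Ue^{ix\cdot\xi}$. We have $\|\mathsf Pe_\xi\|^2=\sum_{\lambda_j<1}|\hat u_j(\xi)|^2$ and $\|e_\xi\|^2=|U|$. Plancherel's theorem, used twice, gives

$$
\begin{aligned}
D(U)&=(2\pi)^{-n}\int\big(a(\xi)\|\mathsf Qe_\xi\|^2+b(\xi)\|\mathsf Pe_\xi\|^2\big)d\xi\\
&=(2\pi)^{-2n}\iint\big(a(\xi)|\langle\mathsf Qe_\xi,e_\eta\rangle|^2+b(\eta)|\langle\mathsf Pe_\xi,e_\eta\rangle|^2\big)d\xi\,d\eta.
\end{aligned}
$$

The two inner products add up to $\hat1_U(\eta-\xi)$. Set

$$
K(\xi,\eta)=\frac{a(\xi)b(\eta)}{a(\xi)+b(\eta)},
$$

with $0/0=0$. The inequality $a|z|^2+b|z'|^2\ge\frac{ab}{a+b}|z+z'|^2$ yields

$$
D(U)\ge(2\pi)^{-n}\int\mathcal K(\zeta)|\hat1_U(\zeta)|^2d\zeta,\qquad\mathcal K(\zeta)=(2\pi)^{-n}\int K(\xi,\xi+\zeta)\,d\xi.\tag{5}
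$$

To estimate $\mathcal K$ we use the identity

$$
\frac{K(\xi,\eta)+K(\eta,\xi)}2=\int_0^1\Big[s\,a(\xi)+(1-s)a(\eta)-\big(1-s|\xi|^{2m}-(1-s)|\eta|^{2m}\big)_+\Big]ds.
$$

Both sides vanish if $\xi$ and $\eta$ lie on the same side of the unit sphere. If $|\xi|<1<|\eta|$, write $a=a(\xi)$ and $b=b(\eta)$. The right side is then $\frac a2-\frac{a^2}{2(a+b)}=\frac{ab}{2(a+b)}$, as required. The remaining case is symmetric.

Put $\eta=\xi+\zeta$ and integrate in $\xi$. The substitution $\xi\mapsto-\xi-\zeta$ shows that the two terms on the left have the same integral. With $\tau=s(1-s)|\zeta|^2$, convexity gives

$$
s|\xi|^{2m}+(1-s)|\xi+\zeta|^{2m}\ge\big(|\xi+(1-s)\zeta|^2+\tau\big)^m.
$$

Hence

$$
\mathcal K(\zeta)\ge\int_0^1\Big[A-(2\pi)^{-n}\int\big(1-(|\xi|^2+\tau)^m\big)_+d\xi\Big]ds.
$$

The inner integral vanishes if $\tau\ge1$. If $\tau<1$, substitute $\xi=\sqrt{1-\tau}\,\xi'$ and use $(1-\tau)|\xi'|^2+\tau\ge|\xi'|^2$ for $|\xi'|\le1$. The subtracted term is then at most $A(1-\tau)^{n/2}\le Ae^{-n\tau/2}$. Now (4) and (5) finish the proof. ∎

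Define $\Delta_k(\Omega)=k\,r_k^{1-n-2m}(M_k(\Omega)-W_k)$. Equivalently,

$$
M_k(\Omega)=W_k+\frac{(2\pi)^n}{\omega_n}\Delta_k(\Omega)\,r_k^{2m-1}.\tag{6}
$$

**Lemma 5.** *(i) $\Delta_k(\Omega)\ge\mathcal D_{r_k}(\Omega)$.*

*(ii) Suppose $|\Omega_k|=1$ and $\limsup_k\mathcal D_{t_kr_k}(\Omega_k)\le\gamma<\infty$ for every sequence $t_k\to1$. Then $\limsup_k\Delta_k(\Omega_k)\le\gamma$.*

*Proof.* The function $F(z)=kz-\sum_j(z-\lambda_j)_+$ is concave, and its maximum is $kM_k$. By (3),

$$
r_k^{1-n-2m}\big[F((tr_k)^{2m})-kW_k\big]=t^{n+2m-1}\mathcal D_{tr_k}(\Omega)-\frac{\omega_nr_k}{(2\pi)^n}\,p(t),
$$

where

$$
p(t)=\frac n{n+2m}-t^{2m}+\frac{2m}{n+2m}t^{n+2m}.
$$

We have $p\ge0$, $p(1)=0$ and $p''(1)>0$. Taking $t=1$ proves (i).

In (ii), the right side is nonnegative at $t=1$ and tends to $-\infty$ at $t=1\pm r_k^{-1/4}$. By concavity of $F$, the maximum is attained at some $t_k\to1$. Dropping the term containing $p(t_k)$ proves (ii). ∎

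*Proof of Theorem 1.* The first inequality follows from Lemma 5(i) and Proposition 4, because $\Theta_{R\Omega}(t)=R^n\Theta_\Omega(t/R^2)$ and $Ar_k^n=\frac{2m}{n+2m}k$.

The Riesz rearrangement inequality gives $\Theta_\Omega\ge\Theta_B$. Let $\rho$ be the radius of $B$. Every chord of $B$ has length at most $2\rho$, so

$$
|B\setminus(B+y)|\ge\min\{1,|y|/(2\rho)\}.
$$

Moreover,

$$
\rho r_k=2\,\Gamma(1+n/2)^{2/n}k^{1/n}\le nk^{1/n},
$$

since $\Gamma(1+x)\le x^x$ for $x=1,\frac32,2,\dots$ by induction.

Let $s$ be uniform on $[0,1]$ and independent of $Z$, and put $Y=\sqrt{s(1-s)}\,|Z|/(2\sqrt n)$. By (4),

$$
\int_0^1\Theta_B\Big(\frac{ns(1-s)}{2r_k^2}\Big)ds\ge\mathbb E\min\{1,k^{-1/n}Y\}\ge k^{-1/n}\,\mathbb E(Y-Y^4).
$$

The variable $|Z|^2/n$ is the average of the standard exponential variables $(Z_i^2+Z_j^2)/2$, $i<j$. Concavity of the square root gives $\mathbb E|Z|/\sqrt n\ge\sqrt\pi/2$. Since $\int_0^1\sqrt{s(1-s)}\,ds=\pi/8$, we get

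$$
\mathbb EY\ge\frac{\pi^{3/2}}{32}>0.174,\qquad\mathbb EY^4=\frac1{30}\cdot\frac{n+2}{16n}\le\frac1{240}.
$$

Thus $\mathbb E(Y-Y^4)>1/6$, which proves the second inequality. ∎

Proposition 4 also gives compactness.

**Lemma 6.** *For each $R>0$ there is a smooth function $g_R$ with*

$$
R\,\|g_R-1_\Omega\|_1+\|\nabla g_R\|_1\le C\,\mathcal D_R(\Omega).
$$

*Proof.* Let $U=R\Omega$. Since $\Theta_U$ is nondecreasing, Proposition 4 and (4) give

$$
\int_{|y|<1}\|1_U-1_U(\cdot-y)\|_1\,dy\le CD(U).
$$

Let $g$ be the convolution of $1_U$ with a fixed mollifier supported in the unit ball. The left side controls both $\|g-1_U\|_1$ and $\|\nabla g\|_1$. Take $g_R(x)=g(Rx)$. ∎

## 3. Localizing the deficit

Let $q(f)=\|f\|^2-\|\nabla^mf\|^2=(2\pi)^{-n}\int(a-b)|\hat f|^2$. Let $U$ be any open set, and let $w\ge0$ be bounded and integrable on $U$. Call a finite family $(f_j)\subset H_0^m(U)$ **$w$-admissible** if

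$$
\sum_j|\langle f_j,h\rangle|^2\le\int_Uw|h|^2\qquad\text{for all }h\in L^2(\mathbb R^n).
$$

Define

$$
S(U,w)=\sup\sum_jq(f_j),\qquad E(U,w)=A\int_Uw-S(U,w),
$$

where the supremum runs over all $w$-admissible families. The quantity $S$ is nonnegative, monotone in $U$ and $w$, and homogeneous of degree one in $w$. Joining families shows that it is superadditive in $w$.

By truncation of $h$, admissible functions are integrable and the defining inequality extends to bounded $h$. In particular,

$$
\sum_j|\hat f_j(\xi)|^2\le\int_Uw,\qquad\text{and hence}\qquad0\le E(U,w)\le A\int_Uw.\tag{7}
$$

If $|U|<\infty$, choose real orthonormal eigenfunctions $u_j$ and set

$$
\delta_U=A1_U-\sum_j(1-\lambda_j)_+u_j^2,\qquad\text{so that}\quad\int\delta_U=D(U).
$$

For a real smooth function $\phi$, bounded together with its derivatives up to order $m$, put

$$
g_\phi=\sum_{1\le|\alpha|\le m}|\partial^\alpha\phi|^2,\qquad G(\phi)=\int_{\mathbb R^n}\sup_{B(y,1)}g_\phi\;dy.
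$$

**Lemma 7.** *If $|U|<\infty$, then*

$$
\int\phi^2\delta_U\le E(U,\phi^2)\le\int\phi^2\delta_U+CG(\phi),\tag{8}
$$

$$
E(U,\phi^2)\le CG(\phi)+C\int_{U^{(1)}}\phi^2.\tag{9}
$$

*In particular $E(U,1)=D(U)$, and*

$$
\int\phi^2\delta_U\ge-CG(\phi).\tag{10}
$$

*Proof.* For $f\in H_0^m(U)$ we have $q(f)\le\sum_i(1-\lambda_i)_+|\langle f,u_i\rangle|^2$. Summing over an admissible family gives the first inequality in (8).

For $|\alpha|=m$ let $T_\alpha=[\partial^\alpha,\phi]$. For real $u$,

$$
|\partial^\alpha(\phi u)|^2-\partial^\alpha(\phi^2u)\,\partial^\alpha u=|T_\alpha u|^2-([T_\alpha,\phi]u)\,\partial^\alpha u.
$$

The coefficients of $[T_\alpha,\phi]$ are sums of products of two derivatives of $\phi$ of positive order. Write $|u|_m^2=\sum_{|\alpha|\le m}|\partial^\alpha u|^2$. Testing the eigenvalue equation with $\phi^2u_j$ gives

$$
\Big|\|\nabla^m(\phi u_j)\|^2-\lambda_j\|\phi u_j\|^2\Big|\le C\int g_\phi|u_j|_m^2.\tag{11}
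$$

The family $(\phi u_j)_{\lambda_j<1}$ is $\phi^2$-admissible by Bessel's inequality. The second inequality in (8) therefore follows from (11), by averaging over unit balls, once we know that

$$
\sup_y\int_{B(y,1)}\sum_{\lambda_j<1}|u_j|_m^2\le C.\tag{12}
$$

To prove (12), take $\phi=e^{-\langle\epsilon(x-y)\rangle}$ with $0<\epsilon\le1$. Then $g_\phi\le C\epsilon^2\phi^2$. The Leibniz rule applied to $u=\phi^{-1}(\phi u)$ gives

$$
\int\phi^2|u|_m^2\le C\big(\|\phi u\|^2+\|\nabla^m(\phi u)\|^2\big).
$$

Fix $\epsilon=\epsilon(n,m)$ so small that (11) implies $\|\nabla^m(\phi u_j)\|^2\le2\|\phi u_j\|^2$ whenever $\lambda_j<1$. By the first inequality in (7),

$$
\sum_{\lambda_j<1}\|\phi u_j\|^2\le\sum_{\lambda_j<1}\big(3\|\phi u_j\|^2-\|\nabla^m(\phi u_j)\|^2\big)\le\frac{\|\phi\|^2}{(2\pi)^n}\int(3-|\xi|^{2m})_+d\xi\le C.
$$

These estimates prove (12), and hence (8). Inequality (10) follows from (7) and (8).

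For (9), let $\chi$ be the mollification at scale $1/4$ of the indicator of $\{\operatorname{dist}(\cdot,U^c)>1/2\}$. Since $|U|<\infty$, we have $\chi\in C_c^\infty(U)$. Also $\chi=1$ near $U\setminus U^{(1)}$. Put $\psi=\chi\phi$. For large $\ell$, the functions

$$
\ell^{-n/2}\psi e^{ix\cdot\xi},\qquad\xi\in(2\pi/\ell)\mathbb Z^n,\quad|\xi|<1,
$$

form a $\phi^2$-admissible family, by Bessel's inequality on a cube of side $\ell$.

Expand $|\xi+\eta|^{2m}$ in $\eta$ and integrate against $|\hat\psi(\eta)|^2$. The linear term drops out because $|\hat\psi|^2$ is even. Thus, for $|\xi|<1$,

$$
q(\psi e^{ix\cdot\xi})\ge a(\xi)\|\psi\|^2-C\int g_\psi.
$$

Letting $\ell\to\infty$ gives $S(U,\phi^2)\ge A\|\psi\|^2-C\int g_\psi$. Since $g_\psi\le Cg_\phi+C\phi^21_{U^{(1)}}$, (9) follows. ∎

**Lemma 8.** *Let open sets $U_i$ converge locally to an open half-space $\mathbb H$. Let $0\le w_i\le w_*\in L^1\cap L^\infty$ and $w_i\to w$ locally uniformly, where $w>0$ and $\log w$ is Lipschitz. Then*

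$$
\liminf_iE(U_i,w_i)\ge E(\mathbb H,w).
$$

*If, moreover, each compact subset of $\mathbb H$ lies in $U_i$ for all large $i$, then $E(U_i,w_i)\to E(\mathbb H,w)$.*

*Proof.* We have $\int_{U_i}w_i\to\int_{\mathbb H}w$, so only $S$ needs to be considered. Choose admissible families $(f_{ij})_j$ with $\sum_jq(f_{ij})\ge S(U_i,w_i)-1/i$. Put

$$
\mathsf K_i=\sum_j\langle\cdot,f_{ij}\rangle f_{ij},\qquad\varrho_i=\sum_j|\hat f_{ij}|^2.
$$

By (7), $\varrho_i\le\int w_*$. Since $\sum_jq(f_{ij})\ge-1$, the integrals $\int b\varrho_i$ are bounded, and so are the traces of $\mathsf K_i$.

Take a subsequence realizing $\limsup S(U_i,w_i)$ along which $\mathsf K_i$ converges in the weak operator topology. The limit $\mathsf K$ satisfies $0\le\mathsf K\le w1_{\mathbb H}$, and it is of trace class by Fatou's lemma. Write $\mathsf K=\sum_j\langle\cdot,f_j\rangle f_j$ and $\varrho=\sum_j|\hat f_j|^2$.

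The seminorms $h\mapsto(\sum_j|\langle f_{ij},h\rangle|^2)^{1/2}$, and the corresponding seminorm for $(f_j)$, are bounded by $\|h\|_{L^2(w_*dx)}$. Their convergence for $h\in L^2$ therefore extends to all bounded $h$. Hence $\varrho_i\to\varrho$ pointwise. Dominated convergence and Fatou's lemma give $\int b\varrho<\infty$ and

$$
\limsup_iS(U_i,w_i)\le(2\pi)^{-n}\int(a-b)\varrho=\sum_jq(f_j).
$$

Each $f_j$ lies in $H^m(\mathbb R^n)$ and vanishes outside $\mathbb H$, so it belongs to $H_0^m(\mathbb H)$. Every finite subfamily is $w$-admissible. The last sum is thus at most $S(\mathbb H,w)$, which proves the first assertion.

For the second, let $(f_j)$ be $w$-admissible in $\mathbb H$, and let $\nu$ be the inner unit normal. Take $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ near $0$. The functions $f_j^\epsilon(x)=\chi(\epsilon x)f_j(x-\epsilon\nu)$ have compact support in $\mathbb H$. With $\Lambda=1+\operatorname{Lip}(\log w)$, they form an $e^{\Lambda\epsilon}w_i$-admissible family in $U_i$ for large $i$. Hence

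$$
\liminf_iS(U_i,w_i)\ge e^{-\Lambda\epsilon}\sum_jq(f_j^\epsilon).
$$

Let $\epsilon\to0$ and take the supremum over $(f_j)$. ∎

We also need De Giorgi's blow-up theorem and the Lebesgue–Besicovitch differentiation theorem [AFP, Chapters 2 and 3], in the following form. For a measure $\mu$, write $\mu_{z,R}(\cdot)=R^{n-1}\mu(z+\cdot/R)$.

**(B)** *Let $F$ have finite perimeter, and let $\mathfrak p=|D1_F|$. For $\mathfrak p$-a.e. $z$ there is a half-space $\mathbb H_z$ with $0\in\partial\mathbb H_z$ such that, as $R\to\infty$, the sets $R(F-z)$ converge locally to $\mathbb H_z$ and $\mathfrak p_{z,R}\to\mathcal H^{n-1}|_{\partial\mathbb H_z}$ vaguely. In particular $\mathfrak p(B(z,s))\le C_zs^{n-1}$ for all $s>0$. If $\mu$ is a finite positive measure whose absolutely continuous part with respect to $\mathfrak p$ is $\theta\mathfrak p$, then also $\mu_{z,R}\to\theta(z)\mathcal H^{n-1}|_{\partial\mathbb H_z}$ vaguely for $\mathfrak p$-a.e. $z$.*

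## 4. Proof of Theorem 2

We show that there is $\sigma=\sigma(n,m)$ such that

$$
\liminf_{R\to\infty}\mathcal D_R(\Omega)\ge\sigma\operatorname{Per}(\Omega),\qquad\text{and}\quad\lim_{R\to\infty}\mathcal D_R(\Omega)=\sigma\operatorname{Per}(\Omega)\ \text{ under (M)}.\tag{13}
$$

By Lemma 5 and (6), this gives (a) and (b) with $\kappa_{n,m}=(2\pi)^n\sigma/\omega_n$. Theorem 1 then shows that $\sigma>0$.

If the lower limit in (13) is finite, Lemma 6 and lower semicontinuity of the total variation show that $\Omega$ has finite perimeter. So we may assume $P:=\operatorname{Per}(\Omega)\in(0,\infty)$. Let $\mathfrak p=|D1_\Omega|$.

**Step 1: a partition of unity.** Fix $L\ge1$, write $U=R\Omega$, and define

$$
\eta(x)=L^{3/2-n}e^{-\langle x/L\rangle},\qquad v(x)=R^{n-1}\int\eta(x-Rz)\,d\mathfrak p(z),
$$

$$
\psi=(1+v)^{-1/2},\qquad\phi_z=\eta(\cdot-Rz)^{1/2}\,\psi.
$$

Then $\psi^2+R^{n-1}\int\phi_z^2\,d\mathfrak p(z)=1$.

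For $1\le|\alpha|\le m$ we have $|\partial^\alpha\eta|\le C\eta/L$, and hence $|\partial^\alpha v|\le Cv/L$. It follows that

$$
g_{\phi_z}\le CL^{-2}\eta(\cdot-Rz),\qquad g_\psi\le CL^{-2}v.
$$

The functions $\eta$ and $v$ vary by a bounded factor on unit balls, and $\int\eta=CL^{3/2}$. Therefore

$$
G(\phi_z)\le CL^{-1/2},\qquad G(\psi)\le CL^{-1/2}R^{n-1}P.
$$

Set $I_R=\int E(U,\phi_z^2)\,d\mathfrak p(z)$. The integrand is continuous in $z$, by monotonicity and homogeneity of $S$. Integrating the partition of unity against $\delta_U$ and applying Lemma 7, we obtain

$$
-CL^{-1/2}P\le\mathcal D_R(\Omega)-I_R\le CL^{-1/2}P+CR^{1-n}\int_{U^{(1)}}\psi^2.\tag{14}
$$

**Step 2: the lower bound.** Let $z$ be as in (B). The growth bound in (B) controls the tails of the integral defining $v$, so

$$
v(Rz+x)\to v_\infty(x):=\int_{\partial\mathbb H_z}\eta(x-y)\,d\mathcal H^{n-1}(y).
$$

The convergence is locally uniform because $\log v$ is uniformly Lipschitz. Thus $\phi_z^2(Rz+\cdot)\to w:=\eta/(1+v_\infty)$ locally uniformly, and these functions are dominated by $\eta$.

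By rotation invariance, $\sigma_L:=E(\mathbb H_z,w)$ depends only on $n$, $m$ and $L$. Lemma 8, Fatou's lemma and (14) give

$$
\liminf_{R\to\infty}\mathcal D_R(\Omega)\ge(\sigma_L-CL^{-1/2})P.\tag{15}
$$

**Step 3: the upper bound.** Assume (M), so that $R^{1-n}|U^{(1)}|\to P$. Let $\Sigma_z=\mathbb H_z^{(1)}$, a slab of thickness one. The sets $U-Rz$ converge locally to $\mathbb H_z$, so their complements eventually meet any given ball disjoint from $\mathbb H_z$. It follows that the indicator of $U^{(1)}-Rz$ tends to $1$ in $L^1_{\rm loc}(\Sigma_z)$.

The number $v_\infty(x)$ is the integral of $\eta$ over the hyperplane through $x$ parallel to $\partial\mathbb H_z$. It is at least $cL^{1/2}$ on $\Sigma_z$. Hence

$$
\int_{\Sigma_z}\frac\eta{v_\infty}=1,\qquad\int_{\Sigma_z}w\ge1-CL^{-1/2}.
$$

Integrate the partition of unity over $U^{(1)}$. By (M) and Fatou's lemma,

$$
\limsup_{R\to\infty}R^{1-n}\int_{U^{(1)}}\psi^2\le P-(1-CL^{-1/2})P=CL^{-1/2}P.\tag{16}
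$$

Next we show that the blow-ups have no holes. Put

$$
J_R(z)=\int_{U^{(1)}}\frac{\eta(x-Rz)}{v(x)}\,dx.
$$

Fatou's lemma gives $\liminf J_R(z)\ge1$ for $\mathfrak p$-a.e. $z$. On the other hand, $\int J_R\,d\mathfrak p=R^{1-n}|U^{(1)}|\to P$. Therefore $J_R\to1$ in $L^1(\mathfrak p)$. Every sequence $R\to\infty$ thus has a subsequence along which $J_R(z)\to1$ for a.e. $z$.

Fix such a $z$. Suppose that, along a further subsequence, points outside $U-Rz$ converge to some $x\in\mathbb H_z$. Then $U^{(1)}-Rz$ asymptotically fills $B(x,1)\cap\mathbb H_z$ as well as $\Sigma_z$. This set has positive measure outside $\Sigma_z$. Fatou's lemma now gives $\liminf J_R(z)>1$, a contradiction.

Hence each compact subset of $\mathbb H_z$ eventually lies in $U-Rz$. By Lemma 8, $E(U,\phi_z^2)\to\sigma_L$ along the subsequence. By (7) and dominated convergence, $I_R\to\sigma_LP$. As the original sequence was arbitrary, (14) and (16) yield

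$$
\limsup_{R\to\infty}\mathcal D_R(\Omega)\le(\sigma_L+CL^{-1/2})P.\tag{17}
$$

Applied to a ball, (15) and (17) give $|\sigma_L-\sigma_{L'}|\le CL^{-1/2}+C(L')^{-1/2}$. So $\sigma=\lim_{L\to\infty}\sigma_L$ exists, and (13) follows.

**Step 4: the constant.** It suffices to evaluate $\sigma$ on the ball $B$. For $m=1,2$, the known two-term Weyl law for the ball ([SV]; [BPS, Theorem B and Section 3.2]) reads

$$
\#\{j:\lambda_j<\lambda\}=\frac{\omega_n}{(2\pi)^n}\lambda^{\frac n{2m}}-\frac{d_m\,\omega_{n-1}}{4(2\pi)^{n-1}}\operatorname{Per}(B)\,\lambda^{\frac{n-1}{2m}}+o\big(\lambda^{\frac{n-1}{2m}}\big).
$$

Integrating in $\lambda$ and comparing with (3) gives

$$
\sigma=\frac{2m}{n+2m-1}\cdot\frac{d_m\,\omega_{n-1}}{4(2\pi)^{n-1}}.
$$

This yields the stated value of $\kappa_{n,m}$. ∎

## 5. Proof of Theorem 3

When the set varies with $R$, its boundary may oscillate on the scale $1/R$, and Theorem 2 does not apply. Instead we show that any efficient piece of boundary can be cut out and copied over the whole surface of a large, nearly round polytope.

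Call a number $\gamma$ **attainable** if there are open sets $\Omega_R$ of volume one, defined for all large $R$, with

$$
\limsup_{R\to\infty,\ t\to1}\mathcal D_{tR}(\Omega_R)\le\gamma.
$$

Let $\beta$ be the infimum of the attainable numbers. By this definition and Lemma 5(ii),

$$
\limsup_{R\to\infty}\ \inf_{|\Omega|=1}\mathcal D_R(\Omega)\le\beta,\qquad\limsup_{k\to\infty}\ \inf_{|\Omega|=1}\Delta_k(\Omega)\le\beta.\tag{18}
$$

Theorem 1, (13) and (18) show that $0<\beta\le\sigma\operatorname{Per}(B)$.

**Proposition 9.** *Let $R_i\to\infty$, and let $U_i$ be open sets of finite measure such that $R_i^{-1}U_i$ converges locally to a set $F$ of finite perimeter. Suppose that $\mu$ is a finite positive measure with*

$$
R_i^{1-n}\int\varphi(x/R_i)\,\delta_{U_i}(x)\,dx\to\int\varphi\,d\mu\qquad\text{for all }\varphi\in C_c^\infty(\mathbb R^n).
$$

*Then $\mu(\mathbb R^n)\ge\beta\operatorname{Per}(F)/\operatorname{Per}(B)$.*

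*Proof.* Let $z$ be a point at which (B) holds for $F$ and $\mu$, and put $\theta=\theta(z)$. It suffices to show that $\beta\le\theta\operatorname{Per}(B)$. After a rigid motion, $z=0$ and $\mathbb H_z=\mathbb H=\{x_n>0\}$.

Fix $L\ge8$. Fix also a smooth function $\varsigma:\mathbb R\to[0,1]$ with $\varsigma=0$ on $(-\infty,\frac14]$ and $\varsigma(t)^2+\varsigma(1-t)^2=1$. For a bounded open convex polytope $K$, let $t_p$ be the signed distances to its facet hyperplanes, positive in $K$, and set

$$
\phi_K=\prod_p\varsigma(t_p/L)\in C_c^\infty(K).
$$

**Step 1: cutting out a patch.** Let $\varepsilon=L^{-2}$, $Q=(-\frac12,\frac12)^{n-1}$ and $Q'=Q\times(-2\varepsilon,2\varepsilon)$. Choose $\chi\in C_c^\infty((-1,1)^n)$ with $0\le\chi\le1$, $\chi=1$ on $Q'$, and $\theta\int_{\partial\mathbb H}\chi^2<\theta+1/L$.

Use (B) to fix a small $s>0$, and then take $i$ large. With $V=U_i$ and $\ell=sR_i$, we obtain

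$$
\int\chi(x/\ell)^2\delta_V\,dx\le(\theta+1/L)\ell^{n-1},\qquad|(V\triangle\mathbb H)\cap\ell Q'|\le\varepsilon^2\ell^n.\tag{19}
$$

Here $\ell$ can be taken as large as we wish. In particular we take $\ell\ge L^3$.

For $0<h<\varepsilon\ell$, let $T=\ell Q\times(h,h+L)$. Averaging over $h$ in (19), we find an $h$ with

$$
|T\setminus V|+|V\cap(-T)|\le\frac L{\varepsilon\ell}\,\varepsilon^2\ell^n=\frac{\ell^{n-1}}L.\tag{20}
$$

Let $K=\ell Q\times(-h-L,h+L)\subset\ell Q'$. Number its facets so that $t_1=h+L-x_n$. Telescoping gives

$$
\chi(\cdot/\ell)^2=\phi_K^2+\sum_{p=1}^{2n}\psi_p^2,\qquad\psi_p=\chi(\cdot/\ell)\,\varsigma(1-t_p/L)\prod_{p'<p}\varsigma(t_{p'}/L).
$$

The derivatives of the $\varsigma$-factors are bounded by $C/L$ and are supported in slabs of thickness $L$. Hence $G(\phi_K)$ and each $G(\psi_p)$ are at most $C\ell^{n-1}/L+C_\chi\ell^{n-2}$. We take $\ell$ so large that the second term is smaller than the first. Then (8), (10) and (19) give

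$$
E(V,\phi_K^2)\le(\theta+C/L)\ell^{n-1}.
$$

Put

$$
\mathfrak v=|(V\cap K)\setminus T|+\int_T\varsigma(t_1/L)^2.
$$

On $K$ we have $\phi_K=\varsigma(t_1/L)$, except in $-T$ and within distance $L$ of the lateral facets. The latter region has volume at most $C\varepsilon L\ell^{n-1}=C\ell^{n-1}/L$. With (20), this gives $\int_V\phi_K^2\ge\mathfrak v-C\ell^{n-1}/L$. Hence there is a finite $\phi_K^2$-admissible family $(f_j)$ in $V$ such that

$$
A\mathfrak v-\sum_jq(f_j)\le(\theta+C/L)\ell^{n-1}.\tag{21}
$$

The $f_j$ vanish outside the compact set $\operatorname{supp}\phi_K\subset K$, so they belong to $H_0^m(V\cap K)$. All these objects are now fixed, and the $O$-terms below may depend on them.

**Step 2: copying the patch.** Let $X$ be an open convex polytope of volume one. On the facets of $RX$, place $N$ disjoint $(n-1)$-dimensional cubes of side $\ell$. Keep them a sufficiently large distance, independent of $R$, from the relative boundaries of the facets. This can be done with

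$$
N\ell^{n-1}=R^{n-1}\operatorname{Per}(X)-O(R^{n-2}).
$$

Let $\Phi_\nu$ be a rigid motion taking $\ell Q\times\{h\}$ to the $\nu$-th cube and the direction $e_n$ to the inner normal. By the choice of the margin, on $\Phi_\nu K$ the signed distances to all the other facet hyperplanes of $RX$ exceed $L$. The signed distance to its own facet hyperplane is $L-t_1\circ\Phi_\nu^{-1}$, which is less than $L$.

Consequently the boxes $\Phi_\nu K$ are disjoint, $\Phi_\nu K\cap RX=\Phi_\nu T$, and

$$
\phi_{RX}^2\circ\Phi_\nu+\varsigma(t_1/L)^2=1\ \text{ on }K,\qquad\phi_{RX}^2+\sum_\nu\phi_K^2\circ\Phi_\nu^{-1}\le1\ \text{ on }\mathbb R^n.\tag{22}
$$

Define the open set

$$
\widetilde U_R=RX\cup\bigcup_\nu\Phi_\nu(V\cap K).
$$

Its volume is $R^n+O(R^{n-1})$. The slabs $\Phi_\nu T$ cover $(RX)^{(L)}$ up to volume $O(R^{n-2})$. So (22) gives

$$
|\widetilde U_R|-\int\phi_{RX}^2\le N\mathfrak v+O(R^{n-2}).\tag{23}
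$$

Now dilate by $t\in[\frac12,2]$, and put $f_j^t=t^{-n/2}f_j(\cdot/t)$. This family is admissible for $\phi_K(\cdot/t)^2$. The function $\phi_{RX}(\cdot/t)$ vanishes on $(tRX)^{(1)}$, and $G(\phi_{RX}(\cdot/t))\le C_XR^{n-1}/L$ for large $R$, where $C_X$ depends only on $X$, $n$ and $m$. By (22), superadditivity of $S$, and (9),

$$
S(t\widetilde U_R,1)\ge At^n\int\phi_{RX}^2-\frac{C_XR^{n-1}}L+N\sum_jq(f_j^t).
$$

Together with (23), this yields

$$
D(t\widetilde U_R)\le N\Big(At^n\mathfrak v-\sum_jq(f_j^t)\Big)+\frac{C_XR^{n-1}}L+O(R^{n-2}).
$$

The bracket is independent of $R$ and continuous in $t$. At $t=1$ it is bounded by (21). Since $|\widetilde U_R|^{1/n}/R\to1$, the sets $\Omega_R=|\widetilde U_R|^{-1/n}\widetilde U_R$ show that

$$
(\theta+C/L)\operatorname{Per}(X)+C_X/L
$$

is attainable. Letting $L\to\infty$ gives $\beta\le\theta\operatorname{Per}(X)$. Finally, let $X$ approach $B$. ∎

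**Proposition 10.** *Suppose $R_i\to\infty$, $|\Omega_i|=1$ and $\mathcal D_{R_i}(\Omega_i)\to\beta'\le\beta$. Then $\beta'=\beta$, and a subsequence of translates of $\Omega_i$ converges in measure to $B$.*

*Proof.* **Step 1: no volume is lost.** Let $g_i$ be the functions of Lemma 6. They are bounded in $W^{1,1}(\mathbb R^n)$, and $\|g_i-1_{\Omega_i}\|_1\to0$. The sets $Y_i=\{g_i>\frac12\}$ therefore satisfy $|Y_i\triangle\Omega_i|\to0$.

List the volumes of $Y_i$ in the unit lattice cubes in nonincreasing order, $v_{i,1}\ge v_{i,2}\ge\cdots$, and let $y_{i,l}$ be the centres of the corresponding cubes. The Sobolev inequality on each cube gives

$$
\sum_lv_{i,l}^{1-1/n}\le C\|g_i\|_{W^{1,1}}.
$$

Also $v_{i,l}\le2/l$ for large $i$. Hence $\sum_{l>N}v_{i,l}=O(N^{-1/n})$, uniformly for large $i$.

By compactness in $BV$ and a diagonal argument, we may assume that each sequence $\Omega_i-y_{i,l}$ converges locally to a set $F_l$ of finite perimeter. We may also assume that each sequence $|y_{i,l}-y_{i,l'}|$ is either bounded or tends to infinity. Boundedness defines an equivalence relation on the indices. Let $\mathcal J$ contain one index from each class. The tail estimate and the separation of the classes give

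$$
\sum_{l\in\mathcal J}|F_l|=1.\tag{24}
$$

**Step 2: limiting deficit measures.** Put

$$
\mu_i(\varphi)=R_i^{1-n}\int\varphi(x/R_i)\,\delta_{R_i\Omega_i}(x)\,dx,
$$

so that $\mu_i(1)\to\beta'$. Suppose $\varphi_i$ is a fixed constant plus a fixed number of translates of fixed real test functions, and that $\varphi_i\ge\epsilon>0$. Then $G(\sqrt{\varphi_i}(\cdot/R_i))=O(R_i^{n-2})$, and (10) gives

$$
\liminf_i\mu_i(\varphi_i)\ge0.\tag{25}
$$

Apply (25) to $\|\varphi\|_\infty+\epsilon\pm\varphi(\cdot-y_{i,l})$ and let $\epsilon\to0$. This yields

$$
\limsup_i\big|\mu_i(\varphi(\cdot-y_{i,l}))\big|\le\beta'\|\varphi\|_\infty\qquad\text{for real }\varphi\in C_c^\infty.
$$

Use a diagonal argument over a countable set of test functions that is dense in the supremum norm. Along a subsequence, $\mu_i(\varphi(\cdot-y_{i,l}))\to\int\varphi\,d\mu^l$ for every test function $\varphi$ and every $l$, where $\mu^l$ is a finite measure. It is positive by (25).

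Finally, apply (25) to $1+\epsilon-\sum_l\varphi(\cdot-y_{i,l})$, where $0\le\varphi\le1$ and $l$ runs over a finite subset of $\mathcal J$. The translates have disjoint supports for large $i$. We conclude that

$$
\sum_{l\in\mathcal J}\mu^l(\mathbb R^n)\le\beta'.
$$

**Step 3: isoperimetry.** Proposition 9, the isoperimetric inequality and (24) give

$$
\beta\ge\beta'\ge\beta\sum_{l\in\mathcal J}\frac{\operatorname{Per}(F_l)}{\operatorname{Per}(B)}\ge\beta\sum_{l\in\mathcal J}|F_l|^{1-1/n}\ge\beta.
$$

So equality holds throughout. Since $\beta>0$, exactly one $F_l$ with $l\in\mathcal J$ has positive measure, and that measure is one. By the equality case of the isoperimetric inequality, this set is a ball. The volumes agree, so local convergence improves to convergence in measure. ∎

*Proof of Theorem 3.* By (18) and Proposition 10, $\inf_{|\Omega|=1}\mathcal D_R(\Omega)\to\beta$. Lemma 5(i) and (18) then give $\inf_{|\Omega|=1}\Delta_k(\Omega)\to\beta$. By (6), this is the asserted expansion, with

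$$
\kappa^*_{n,m}=\frac{(2\pi)^n\beta}{\omega_n\operatorname{Per}(B)}\in(0,\kappa_{n,m}].
$$

Almost minimizers of $M_k$ satisfy $\mathcal D_{r_k}(\Omega_k)\le\Delta_k(\Omega_k)\to\beta$. By (3), almost maximizers $\Omega_R$ of the Riesz mean satisfy $\mathcal D_R(\Omega_R)\to\beta$. In both cases Proposition 10 applies to every subsequence. Hence the whole family converges in measure to $B$, up to translations. ∎
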